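\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\w}{{\underline{w}}}
\newcommand{\ud}{{\underline{d}}}
\newcommand{\ue}{{\underline{\eta}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
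\newcommand{\eps}{\epsilon}
\numberwithin{equation}{section}

\begin{document}

\title[Brill-Noether loci of small slope]{Non-emptiness and components of Brill-Noether loci of small slope on nodal reducible curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
To a nodal reducible curve with a good polarization we attach an explicit threshold $\tau$, which governs its Brill-Noether loci of slope $\mu\le 1$. For $\mu\le\tau$ we list all the irreducible components and prove that they have the expected dimension. For $\mu<\tau$ the non-emptiness criterion of Brambila-Paz, Grzegorczyk and Newstead holds, with one explicit family of exceptions. Above $\tau$ it fails: near the canonical polarization, and apart from finitely many slopes, the locus is non-empty if and only if the number of sections is at most the rank. In particular, we prove a conjecture of Brivio and Favale.
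\end{abstract}

\maketitle

\section*{Introduction}

Higher-rank Brill-Noether theory studies the loci $\cB(r,d,k)$ of stable sheaves of rank $r$ and degree $d$ with at least $k$ independent sections. On a curve of genus $g$, their expected dimension is
$$\beta(r,d,k)=r^2(g-1)+1-k(k-d+r(g-1)).$$
For a smooth curve and slope at most one, they were described by Brambila-Paz, Grzegorczyk and Newstead.

\begin{theorem*}[Theorems A and B of \cite{BGN97}]
On a smooth curve of genus $g\geq2$, let $r\ge2$, $k\geq 1$ and $0<d\le r$. Then $\cB(r,d,k)\ne\emptyset$ if and only if $k<r$ and $kg\le r(g-1)+d$. In that case $\cB(r,d,k)$ is irreducible of dimension $\beta(r,d,k)$, with singular locus $\cB(r,d,k+1)$.
\end{theorem*}

Bhosle \cite{Bho07} extended most of this to irreducible nodal curves. The reducible case was taken up by Brivio and Favale in \cite{BF23}, building on \cite{BFPol,BFBGN}, and we adopt their setting. Thus $C$ is a connected nodal curve of arithmetic genus $g$, with $\gamma\ge2$ smooth components of genera $g_i\ge2$, and $\w$ is a good polarization. The locus $\cB(r,d,k)$ parametrizes $\w$-stable depth one sheaves of rank $r$ on each component.

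According to \cite[Theorem 4.5]{BF23}, the locus $\cB(s+k,d,k)$ has a component of the expected dimension if $C$ is chain-like or comb-like, $\w$ is close to the canonical polarization $\ue$, and
$$s\ge2(\gamma-1),\qquad \gamma\le d\le s,\qquad k\le 1+s(g_i-1)\ \text{ for all } i.$$
Other curves of compact type are treated there under other numerical hypotheses, and \cite[Conjecture 4.6]{BF23} predicts non-emptiness for all curves of compact type in part of the above range.
\medskip

Our aim is to find necessary and sufficient conditions, for an arbitrary dual graph. They depend on the \emph{threshold}
$$\tau=\min\{\mu_\w(\cO_Y)\ |\ Y\subsetneq C \text{ a subcurve}\}>0.$$
For the canonical polarization we have $\tau>1/2$, and $\tau>1$ if $C$ has no separating node. In the next two statements $r\ge2$, $k\ge1$, $0<d\le r$ and $\mu=d/r$.

\begin{theorem*}[Theorems \ref{THM:components} and \ref{THM:below}]
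Let $\w$ be any good polarization.
\begin{enumerate}[(a)]
\item If $\mu\le\tau$, all irreducible components of $\cB(r,d,k)$ have dimension $\beta(r,d,k)$. For $k<r$ they correspond bijectively to the multidegrees satisfying the linear inequalities \eqref{EQ:A} and \eqref{EQ:B}. The singular locus consists of $\cB(r,d,k+1)$ and of the sheaves which are not locally free.
\item If $\mu<\tau$, then $\cB(r,d,k)\neq\emptyset$ if and only if $k<r$, $kg\le r(g-1)+d$ and $(r,d,k)$ is not exceptional.
\end{enumerate}
\end{theorem*}

The exceptional triples are those of the form $(d+g,d,d+g-1)$ which satisfy the congruence \eqref{EQ:exc} at a separating node. So, on a canonically polarized curve without separating nodes, Theorem B of \cite{BGN97} holds unchanged.

Above the threshold the answer is different. In Section \ref{SEC:above} we define a finite set of \emph{critical} slopes, the smallest of which is $\tau$. We also define an explicit neighborhood of $\ue$, independent of $r,d,k$, whose elements we call \emph{almost canonical}.

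\begin{theorem*}[Theorems \ref{THM:above} and \ref{THM:main}]
Let $\w$ be good, and let $\mu>\tau$ be non-critical. For every $k\le r$, the locus $\cB(r,d,k)$ is non-empty and has a component of dimension greater than $\beta(r,d,k)$. If $\w$ is almost canonical, then $\cB(r,d,k)\ne\emptyset$ if and only if $k\le r$.
\end{theorem*}

This shows that \cite[Theorem 3.1(a)]{BF23}, which asserts the bound $kg\le r(g-1)+d$ for all locally free members of $\cB(r,d,k)$, needs a further hypothesis, such as $\mu\le\tau$. See Example \ref{EX:counter}.

Theorem \ref{THM:main} also treats critical slopes. It solves the non-emptiness problem for \emph{all} $0<d\le r$ and all $k$, for every almost canonical polarization outside finitely many hyperplanes. On these hyperplanes, which may contain $\ue$ when $C$ has at least two separating nodes, at most finitely many slopes remain undecided. For semistable sheaves, Corollary \ref{COR:ss} covers every almost canonical polarization and every slope in $(0,1]$. Finally, in Section \ref{SEC:expected} we construct components of the expected dimension above the threshold. Proposition \ref{PROP:conj} contains Theorem 4.5 and Conjecture 4.6 of \cite{BF23}, and holds for any dual graph.
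\medskip

As in \cite[\S5]{BGN97}, we count parameters for the destabilizing quotients of a general extension. We do this infinitesimally, in the spirit of \cite{Sch}. The construction of \cite{BF23} requires stable restrictions to all components, and this is the source of its bound on $k$. We allow unstable restrictions. The main new point is the estimate in the proof of Theorem \ref{THM:criterion}, which controls quotients of arbitrary multirank.

\section{Notation and preliminary results}

\subsection{Nodal curves and depth one sheaves}
We work over $\bC$, and $C=C_1\cup\dots\cup C_\gamma$ is as in the Introduction; note that $g\ge4$. A \emph{subcurve} $Y$ is a non-empty union of components. We write $Y^c$ for the union of the other components and $\delta_Y$ for the number of points of $Y\cap Y^c$. A \emph{tail} is a subcurve with $\delta_Y=1$. Two tails which both omit a given component are nested or disjoint. Given numbers $x_1,\dots,x_\gamma$, we put $x_Y=\sum_{C_i\subseteq Y}x_i$. We also write $x^+=\max\{x,0\}$.

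A polarization is a vector $\w$ of positive rational numbers with sum $1$. For a coherent sheaf $M$ of multirank $(m_i)$, put
$$\rk_\w M=\sum_i w_im_i,\qquad \deg_\w M=\chi(M)+(g-1)\rk_\w M,\qquad \mu_\w(M)=\frac{\deg_\w M}{\rk_\w M}.$$
Stability always refers to $\mu_\w$. The \emph{slope of a subcurve} $Y$ is $\mu_\w(\cO_Y)$. The only property of good polarizations that we use is that $\cO_C$ is stable \cite{BFPol}, that is, $\tau>0$. \emph{From now on we assume only that $\tau>0$.} The canonical polarization is given by $\eta_i=\deg(\omega_C|_{C_i})/(2g-2)$, and it satisfies $\deg_\ue\cO_Y=\delta_Y/2$.

For $\nu>0$ we use the additive functions
$$\theta_\nu(M)=\deg_\w M-\nu\rk_\w M,\qquad e(M)=\chi(M\otimes\omega_C).$$
We have $\theta_\nu(\cO_C)=-\nu$ and $\theta_\nu(\cO_Y)+\theta_\nu(\cO_{Y^c})=\delta_Y-\nu$. Moreover, $\theta_\nu<0$ on every non-zero subsheaf of a trivial bundle on $C$. Serre duality gives $e(M)=\dim\Ext^1(M,\cO_C)-\dim\Hom(M,\cO_C)$. Evaluating on points and on the sheaves $\cO_{C_i}$, we find
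\begin{equation}\label{EQ:eps}
e(M)=\theta_\nu(M)+\sum_i\eps_im_i,\qquad \eps_i=g_i-1+\deg_\w\cO_{C_i^c}+\nu w_i>1,
\end{equation}
and $\eps_C=g-1+\nu$.

Let $M$ be of depth one. Then $\cExt^1(M,\cO_C)=0$. We denote by $M_Y$ its restriction to $Y$ modulo torsion, and we set $M_i=M_{C_i}$ and $M^Y=\ker(M\to M_{Y^c})$, with $M_\emptyset=M^\emptyset=0$. At a node $p\in C_i\cap C_j$ we have (see \cite{Ses})
$$M_p\simeq\cO_{C,p}^{\oplus m_p}\oplus\cO_{C_i,p}^{\oplus (m_i-m_p)}\oplus\cO_{C_j,p}^{\oplus (m_j-m_p)}$$
for some $m_p\le\min\{m_i,m_j\}$, and there is an exact sequence
\begin{equation}\label{EQ:norm}
0\to M\to\bigoplus_iM_i\to\bigoplus_p\bC_p^{\oplus m_p}\to0.
\end{equation}
In the rest of this section $\theta=\theta_\nu$. The first lemma is a form of the stability criterion of Teixidor i Bigas \cite{Tei91,Tei95}.

\begin{lemma}\label{LEM:Tei}
Let $E$ be locally free of rank $r$, with all $E_i$ semistable. Let $Q$ be a depth one quotient of multirank $(q_i)$, and put $B_t=\bigcup_{q_i\ge t}C_i$. Then
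$$\theta(Q)\ge\frac1r\sum_{t=1}^r\theta(E_{B_t}).$$
If moreover $\theta(E)=0$, $\theta(E_Z)>0$ for all proper subcurves $Z$, and some $E_i$ is stable, then $E$ is stable.
\end{lemma}

\begin{proof}
By \eqref{EQ:norm}, $\theta(Q)\ge\sum_i\frac{q_i}r\theta(E_i)-\sum_p\min\{q_i,q_j\}$, which is the stated bound. For the last claim let $Q\ne0,E$. The bound is positive unless all $q_i$ are equal. In that case it is zero, and the inequality is strict because some $E_i$ is stable.
\end{proof}

\begin{lemma}\label{LEM:chi}
Let $M,N$ be of depth one, with multiranks $(m_i)$ and $(n_i)$. Put $A_t=\bigcup_{m_i\ge t}C_i$ and $B_t=\bigcup_{n_i\ge t}C_i$. Then
$$\chi(\cHom(M,N))\le\sum_{t\ge1}\theta(N^{A_t})-\sum_{t\ge1}\theta(M_{B_t})-\sum_im_in_i(g_i-1).$$
\end{lemma}

\begin{proof}
By the local description, $\cHom(M,N)\subseteq\bigoplus_i\cHom(M_i,N_i)$ has colength $n_p(m_i+m_j-m_p)\ge n_p\max\{m_i,m_j\}$ at $p\in C_i\cap C_j$. Riemann--Roch gives
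$$\chi(\cHom(M_i,N_i))=m_i\theta(N_i)-n_i\theta(M_i)-m_in_i(g_i-1).$$
The lemma follows, since \eqref{EQ:norm} yields
\[\sum_t\theta(N^{A_t})=\sum_im_i\theta(N_i)-\sum_pn_p\max\{m_i,m_j\},\qquad \sum_t\theta(M_{B_t})\le\sum_in_i\theta(M_i).\qedhere\]
\end{proof}

\subsection{Multidegrees}
We need a version of the usual smoothing of depth one sheaves which keeps track of degrees.

\begin{lemma}\label{LEM:smooth}
Let $F$ be of depth one, with rank $s$ on each component and free rank $s_p$ at the node $p$. For every $p\in C_i\cap C_j$ choose integers $n_{p,i},n_{p,j}\ge0$ with sum $s-s_p$. Then $F$ is a flat limit of locally free sheaves of degree $\deg F_i+\sum_{p\in C_i}n_{p,i}$ on each $C_i$.
\end{lemma}

\begin{proof}
We have $F_p\simeq\cO_{C,p}^{\oplus s_p}\oplus\mathfrak m_p^{\oplus(s-s_p)}$. So $F$ is the subsheaf of a locally free sheaf $F'$ defined by the vanishing, at each node $p$, of $s-s_p$ coordinates in a local frame. Require each of these coordinates to vanish at a moving point instead, with $n_{p,j}$ points moving along $C_i$ and $n_{p,i}$ along $C_j$. The resulting quotients of $F'$ form a flat family, and so do their kernels.
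\end{proof}

The next lemma uses flows on the dual graph, as in the theory of compactified Jacobians \cite{OS}.

\begin{lemma}\label{LEM:round}
Let $X\subseteq C$ be a connected subcurve, let $s\ge1$ and $n$ be integers, and let $z_i$ be real numbers with $z_X=n+s\theta(\cO_X)$. There are integers $d_i$ with $d_X=n$ such that
$$y_Z:=d_Z+s\theta(\cO_Z)\ge z_Z\quad\text{for all subcurves }Z\subseteq X.$$
\begin{enumerate}[(a)]
\item They can be chosen with strict inequality for all $Z\ne X$ if and only if $s\ge2$, or $z_T-\theta(\cO_T)\notin\bZ$ for every tail $T$ of $X$.
\item Alternatively, they can be chosen with $y_T<z_T+1$ for all $T$ in a given set of pairwise disjoint tails of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with any $d_i$ of sum $n$. As $X$ is connected, we can attach real numbers $t_{p,i},t_{p,j}$ of sum $s$ to the branches of each node of $X$, so that $y_{C_i}-z_i=\sum_pt_{p,i}$. Then $y_Z-z_Z$ is the sum of the numbers on the branches of $Z$ at the nodes where $Z$ meets the rest of $X$. After adding a general real cycle of the dual graph, the numbers at the non-separating nodes are not integers.

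Moving one unit of degree across $p$ changes $(t_{p,i},t_{p,j})$ by $\pm(1,-1)$. So at each node we can bring the number on a chosen branch into $[0,1)$. This proves the first claim and (b). Using $(0,1]$ instead, we get the ``if'' part of (a). If $s=1$ and $z_T-\theta(\cO_T)\in\bZ$, then the two numbers at the node of $T$ are integers with sum $1$, so they cannot both be positive.
\end{proof}

\subsection{Brill-Noether loci and BGN extensions}
We give $\cB(r,d,k)$ its determinantal scheme structure, see \cite[Section 2]{BF23}. The following is standard.

\begin{lemma}\label{LEM:Petri}
Let $d<r(g-1)$, and let $E\in\cB(r,d,k)$ be locally free with $H^0(E)\otimes\cO_C\to E$ injective. Then $\cB(r,d,k)$ has pure dimension $\beta(r,d,k)$ near $E$, and it is smooth at $E$ if and only if $h^0(E)=k$.
\end{lemma}

\begin{proof}
The moduli space is smooth of dimension $r^2(g-1)+1$ at $E$. \'Etale locally, $\cB(r,d,k)$ is the preimage of the generic determinantal variety $\{\dim\ker\ge k\}$ under a map to $\Hom(H^0(E),H^1(E))$. This map sends $E$ to $0$, and its differential is dual to the Petri map. Tensoring the evaluation map by $E^*\otimes\omega_C$ shows that the Petri map is injective. So the map is smooth, and we conclude by \cite[Chapter II, \S2]{ACGH}.
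\end{proof}

Following \cite{BFBGN}, a \emph{BGN extension} is an exact sequence
\begin{equation}\label{EQ:BGN}
0\to V\otimes\cO_C\to E\to F\to0,\qquad\dim V=k,
\end{equation}
with $F$ of depth one, such that $V^*\to\Ext^1(F,\cO_C)$ is injective. If $\Hom(E,\cO_C)=0$, this injectivity is automatic and $\Hom(F,\cO_C)=0$, so that $k\le e(F)$.

Fix $V$ and $s\geq 1$. Let $\cP(\ud)$ be the stack of all sequences \eqref{EQ:BGN} in which $F$ is locally free of rank $s$ and multidegree $\ud$, with $h^0(F^*)=0$. The stack of bundles of rank $s$ and multidegree $\ud$ is smooth and irreducible, since such a bundle consists of bundles on the $C_i$ and gluing isomorphisms. As $\cP(\ud)$ is a vector bundle over an open substack of it, $\cP(\ud)$ is smooth and irreducible when non-empty. First order deformations of \eqref{EQ:BGN} are classified by $H^1(\cHom(F,E))$, because $\cHom(F,E)$ is the sheaf of endomorphisms of $E$ which kill $V\otimes\cO_C$.

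For smooth curves we use the following result of \cite[Proposition 3.1(iii) and Theorem 3.3(v)]{BGMMN}, due to \cite{BGN97} when $d\le r$.

\begin{theorem}\label{THM:smoothcase}
On a smooth curve of genus $h\ge2$, let $d>0$, $0<k<r$ and $k\le d+(r-k)(h-1)$. Then there is a stable bundle of rank $r$ and degree $d$ with a trivial subbundle of rank $k$.
\end{theorem}

\section{Stability of BGN extensions}

We begin with the analogue of \cite[Proposition 3.1]{BGN97}. Call a sheaf \emph{special} if it has multirank $(1,\dots,1)$ and $\w$-degree $1$.

\begin{lemma}\label{LEM:sections}
Let $Q$ be stable of slope $\nu\le1$.
\begin{enumerate}[(a)]
\item The support $Y$ of a non-zero section has slope less than $\nu$, unless $Q\simeq\cO_Y$.
\item For general $x\in C_i$, every section vanishing at $x$ vanishes generically on $C_i$.
\item Assume that $Q$ is not special. If every non-zero section in $V\subseteq H^0(Q)$ has support containing a neighborhood of $x\in C$, then $V\otimes\cO_{C,x}\to Q_x$ is split injective.
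\end{enumerate}
In particular, if $\nu\le\tau$ and $Q$ is neither special nor of the form $\cO_Y$ with $Y\ne C$, then $H^0(Q)\otimes\cO_C\to Q$ is injective and locally split.
\end{lemma}

\begin{proof}
A section $\sigma$ with support $Y$ generates a copy of $\cO_Y$, whence (a). If this subsheaf is not saturated, its saturation has slope at least $(\deg_\w\cO_Y+1)/w_Y\ge1$. By stability, this forces $Y=C$ and $Q/\sigma\cO_C$ to have length one, so $Q$ is special. In particular, if $\sigma$ vanishes at a smooth point $x$ of $C$ lying in $Y$, then $Q\simeq\cO_C(x)$. This holds for at most one $x\in C_i$, which proves (b).

In (c), for each non-zero $\sigma\in V$ the sheaf $Q/\sigma\cO_C$ has depth one. Hence $\sigma\colon\cO_{C,x}\to Q_x$ splits. So the pairing $V\times\Hom(Q_x,\cO_{C,x})\to\bC$, given by evaluation at $x$, has no kernel in $V$. This yields a map $Q_x\to V\otimes\cO_{C,x}$ which is invertible on $V\otimes\cO_{C,x}$.
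\end{proof}

By (a), $\cB(r,0,k)=\emptyset$ for $r\ge2$ and $k\ge1$, which is why we take $d>0$.

\begin{lemma}\label{LEM:quot}
Let $0<\nu\le\min\{1,\tau\}$. Let $0\to U\otimes\cO_C\to G\to G'\to0$ be exact, and assume that $\theta_\nu\ge0$ on all quotients of $G$. Then $b=e(G')-\dim U$ is non-negative, and every quotient $M$ of $G'$ satisfies
$$\theta_\nu(M)\ge\nu\,(e(M)-b).$$
The inequality is strict if $G$ is stable of slope $\nu$, $G'\neq0$ is locally free, and $M=G'_Z$ for a proper subcurve $Z$.
\end{lemma}

\begin{proof}
Write $\theta=\theta_\nu$ and $u=\dim U$. The hypothesis gives $\Hom(G,\cO_C)=0$. So $U^*$ is a subspace of codimension $b$ in $\Ext^1(G',\cO_C)$, and $\Ext^1(M,\cO_C)$ has dimension $e(M)$. The preimage $W\subseteq\Ext^1(M,\cO_C)$ of $U^*$ has dimension $j\ge e(M)-b$. It defines an extension
$$0\to W^*\otimes\cO_C\to\widetilde M\to M\to0\qquad\text{with }\Hom(\widetilde M,\cO_C)=0.$$
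Since $W$ maps to zero in $\Ext^1(G,\cO_C)$, the map $G\to M$ lifts to $\phi\colon G\to\widetilde M$. Its cokernel $N$ is a quotient of $W^*\otimes\cO_C$, and $\Hom(N,\cO_C)=0$.

If $\theta(N)<0$, then $N$ has a stable quotient of slope less than $\nu$. This quotient is globally generated, hence trivial by Lemma \ref{LEM:sections}, a contradiction. Therefore
$$\theta(M)-\nu j=\theta(\widetilde M)=\theta(\phi(G))+\theta(N)\ge0,$$
which proves the inequality.

Suppose that equality holds under the additional assumptions. Then $j=e(M)-b$, $\theta(N)=0$, and $\phi$ is injective by stability. As $e(\cO_C)=g-1$, we get $e(\widetilde M)=b+jg$ and $e(G)=b+ug$, so $e(N)=(j-u)g$. But $N$ has rank $j-u$ on $Z$ and smaller rank on $Z^c$. So \eqref{EQ:eps} gives $e(N)<(j-u)(g-1+\nu)\le(j-u)g$, which is absurd.
\end{proof}

\begin{lemma}\label{LEM:generic}
A very general member of $\cP(\ud)$ has the following property. Let $U\subseteq V$ have dimension $u$, and let $E/(U\otimes\cO_C)\to Q$ be a surjection whose kernel $G'$ maps injectively to $F$. Then
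$$h^1(\cHom(G',Q))\le u(k-u).$$
\end{lemma}

\begin{proof}
Let $S\to\cP(\ud)$ be a smooth morphism from an irreducible variety. For each $u$ and each Hilbert polynomial, consider the relative Quot scheme of the bundles $E/(U\otimes\cO_C)$ over $S\times\Gr(u,V)$. Stratify these countably many schemes by smooth varieties. By generic smoothness, over a very general $t\in S$ each stratum is smooth over $S$. So, for any $U$ and $Q$ over $t$, every $\xi\in T_tS$ lifts to a vector $(\xi,\psi)\in T_tS\oplus T_U\Gr(u,V)$ along which the quotient $Q$ deforms.

Such a vector lies in the kernel of the obstruction map
$$o\colon T_tS\oplus T_U\Gr(u,V)\to\Ext^1(G',Q)$$
induced by the Kodaira--Spencer map (see \cite[Proposition 2.2.7]{HL}). Hence $o(T_tS)$ is contained in $o(T_U\Gr(u,V))$, and has dimension at most $u(k-u)$. On $T_tS$, the map $o$ is the composition
$$T_tS\twoheadrightarrow H^1(\cHom(F,E))\to H^1(\cHom(G',Q))\hookrightarrow\Ext^1(G',Q).$$
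The middle arrow is onto, since $\cHom(F,E)\to\cHom(G',Q)$ is surjective at all generic points of $C$.
\end{proof}

From now on, unless otherwise stated, $r\ge2$, $k\ge1$, $0<d\le r$ and
$$\mu=d/r,\qquad s=r-k,\qquad c=r(g-1)+d-kg=d+s(g-1)-k.$$
Assume $k<r$. For a multidegree $\ud$ of total degree $d$, put
$$y_Z=d_Z+s\,\theta_\mu(\cO_Z),\qquad e_Y=d_Y-s\chi(\cO_Y).$$
If $F$ is locally free of rank $s$ and multidegree $\ud$, then $y_Z=\theta_\mu(F_Z)$ and $e_Y=e(F^Y)=-\chi(F_Y^*)$. We call $\ud$ \emph{admissible} if
\begin{align}
y_Z&>\mu\,(k-e_{Z^c})^+ &&\text{for every proper subcurve } Z,\label{EQ:A}\\
e_Y&\ge k &&\text{for every connected subcurve $Y$ of slope at most $\mu$.}\label{EQ:B}
\end{align}
For $Y=C$, condition \eqref{EQ:B} reads $c\ge0$. If $\mu<\tau$, this is its only instance.

\begin{theorem}\label{THM:criterion}
Let $\mu\le\tau$ and $k<r$. There is a sequence \eqref{EQ:BGN} with $F$ locally free of rank $s$ and multidegree $\ud$, and with $E$ stable, if and only if $\ud$ is admissible.
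\end{theorem}

\begin{proof}
For $Y$ as in \eqref{EQ:B}, the sheaf $\cO_Y$ is semistable, since $Y=C$ or $Y$ has slope $\tau$.

Assume that $E$ is stable. Then $y_Z>0$, and Lemma \ref{LEM:quot} gives $y_Z>\mu(e(F_Z)-c)=\mu(k-e_{Z^c})$. For $Y$ as in \eqref{EQ:B} we have $\Hom(E,\cO_Y)=0$. So $V^*$ embeds in $H^1(F_Y^*)$, which has dimension $e_Y$. Thus $\ud$ is admissible.

Conversely, let $\ud$ be admissible. A general $F$ has stable restrictions. By Lemma \ref{LEM:Tei} and \eqref{EQ:A}, all its non-zero depth one quotients have slope greater than $\mu$. In particular $\cP(\ud)\ne\emptyset$, and we take a very general member. For $Y$ as in \eqref{EQ:B}, the map $H^1(F^*)\to H^1(F_Y^*)$ is onto and its target has dimension $e_Y\ge k$. So $V^*\to H^1(F_Y^*)$ is injective and $\Hom(E,\cO_Y)=0$.

Suppose that $E$ is not stable. Let $\nu\le\mu$ be the minimal slope of its quotients. Choose a stable quotient $Q$ of slope $\nu$, with kernel $G\ne0$. Put $U=\ker(V\to H^0(Q))$, $u=\dim U$ and $l=k-u$. We have $l\ge1$, since $Q$ is not a quotient of $F$. We have just seen that $Q$ is not of the form $\cO_Y$. By Lemma \ref{LEM:sections}(a), $\nu>0$ and all non-zero sections of $Q$ have support $C$. Put $G'=G/(U\otimes\cO_C)$.
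\medskip

{\bf Step (A)}: $Q$ is not special.

Otherwise $\nu=\mu=1$, and $l=1$ by Lemma \ref{LEM:sections}(b). Then $G'$ is a subsheaf of $F$ with quotient $Q/\cO_C\simeq\bC_x$ for some $x\in C$. Since $\cExt^1(\bC_x,Q)$ has length at most $2$,
$$h^1(\cHom(G',Q))\ge-\chi(F^*\otimes Q)-2=k+s(g-1)-2>k-1.$$
This contradicts Lemma \ref{LEM:generic}.
\medskip

By Lemma \ref{LEM:sections}, we now have exact sequences of depth one sheaves
$$0\to\cO_C^{\oplus l}\to Q\to Q'\to0,\qquad 0\to G'\to F\to Q'\to0,$$
and the first one is locally split. Write $\theta=\theta_\nu$, with the corresponding $\eps_i$. Since $\theta(Q)=0$ and $\nu$ is minimal, $\theta\ge0$ on all quotients of $G$. So Lemma \ref{LEM:quot} applies to $G$, and $b=e(G')-u$ is a non-negative integer. We have $\chi(\cHom(G',Q))=\chi(\cHom(G',Q'))-l\,e(G')$. Hence Lemma \ref{LEM:generic} gives
\begin{equation}\label{EQ:lower}
\chi(\cHom(G',Q'))\ge lb.
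\end{equation}
Let $(a_i)$ and $(q_i)$ be the multiranks of $G'$ and $Q'$. Put $A_t=\bigcup_{a_i\ge t}C_i$ and $B_t=\bigcup_{q_i\ge t}C_i$.
\medskip

{\bf Step (B)}: $\sum_t\theta(Q'^{A_t})-\sum_t\theta(G'_{B_t})\le\nu lb$.

Let $N\subseteq Q'$ be a subsheaf. Its preimage in $Q$ has $\theta\le0$, so $\theta(N)\le\nu l$. Apply Lemma \ref{LEM:quot} to $Q$ and the quotient $Q'/N$. As $\theta(Q')=\nu l$, we obtain $\theta(N)\le\nu e(N)$. By \eqref{EQ:eps}, for every subcurve $A$,
\begin{equation}\label{EQ:Q}
\theta(Q'^A)\le\nu l,\qquad(1-\nu)\theta(Q'^A)\le\nu\sum_{C_i\subseteq A}\eps_iq_i.
\end{equation}
In the same way, Lemma \ref{LEM:quot} for $G$ gives, for every subcurve $B$,
\begin{equation}\label{EQ:G}
\theta(G'_B)\ge0,\qquad(1-\nu)\theta(G'_B)\ge\nu\Big(\sum_{C_i\subseteq B}\eps_ia_i-b\Big).
\end{equation}
If $\nu=1$, then \eqref{EQ:G} gives $a_i\le b$ for all $i$. So $A_t=\emptyset$ for $t>b$, and the claim follows.

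If $\nu<1$, put $\rho=\nu/(1-\nu)$. Use the first bound of \eqref{EQ:Q} for $t\le b$ and the second for $t>b$. We get
$$\sum_t\theta(Q'^{A_t})\le\nu lb+\rho\sum_i\eps_iq_i(a_i-b)^+.$$
Since $\eps_i\ge1$, the bounds \eqref{EQ:G} imply $\theta(G'_B)\ge\rho\sum_{C_i\subseteq B}\eps_i(a_i-b)^+$. Therefore
$$\sum_t\theta(G'_{B_t})\ge\rho\sum_i\eps_iq_i(a_i-b)^+,$$
and the claim follows by subtraction.
\medskip

{\bf Step (C)}: conclusion.

By \eqref{EQ:lower}, Lemma \ref{LEM:chi} and Step (B),
$$lb\le\nu lb-\sum_ia_iq_i(g_i-1).$$
So $a_iq_i=0$ for all $i$. Thus $Q'=F_Z$ and $G'=F^{Z^c}$, where $Z$ is the support of $Q'$. Neither $Q$ nor $G$ is a trivial bundle, so $Z$ is a proper subcurve. Now $\cHom(G',Q')=0$, and \eqref{EQ:lower} forces $b=0$, that is, $l=k-e_{Z^c}$. By \eqref{EQ:A}, $\theta_\mu(Q)=y_Z-\mu l>0$. This contradicts $\nu\le\mu$.
\end{proof}

\section{Brill-Noether loci up to the threshold}

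In the rest of the paper $\theta=\theta_\mu$, and the $\eps_i$ are taken with $\nu=\mu$.

\begin{theorem}\label{THM:components}
Let $\mu\le\tau$. If $k\ge r$, then $\cB(r,d,k)$ is empty. If $k<r$, the following hold.
\begin{enumerate}[(a)]
\item Every element of $\cB(r,d,k)$ is given by a BGN extension.
\item The locally free sheaves are dense in $\cB(r,d,k)$. Their multidegree gives a bijection between irreducible components and admissible multidegrees.
\item Every component has dimension $\beta(r,d,k)$. A point $E$ is smooth if and only if $E$ is locally free and $h^0(E)=k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $E\in\cB(r,d,k)$. By Lemma \ref{LEM:sections}, $H^0(E)\otimes\cO_C\to E$ is injective and locally split. Also $\Hom(E,\cO_C)=0$. This gives $k<r$ and (a).

Write $E$ as in \eqref{EQ:BGN}, and deform $F$ to locally free sheaves $F_t$ by Lemma \ref{LEM:smooth}. As $H^1(F\otimes\omega_C)=0$, the spaces $\Ext^1(F_t,\cO_C)=H^0(F_t\otimes\omega_C)^*$ form a vector bundle near $F$. So the extension deforms with $F$, and the locally free sheaves are dense. Those of multidegree $\ud$ form an open subset, which is the image of the stable locus of $\cP(\ud)$. By Theorem \ref{THM:criterion}, it is non-empty exactly when $\ud$ is admissible, and it is then irreducible. This proves (b).

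If $E$ is not locally free, neither is $F$, and Lemma \ref{LEM:smooth} provides at least two multidegrees. So $E$ lies on two components and is a singular point. The rest of (c) is Lemma \ref{LEM:Petri}.
\end{proof}

It remains to decide when admissible multidegrees exist. Since $k-e_{Z^c}=y_Z+s\eps_Z-c$, condition \eqref{EQ:A} is equivalent to
\begin{equation}\label{EQ:A2}
y_Z>0\qquad\text{and}\qquad(1-\mu)y_Z>\mu(s\eps_Z-c).
\end{equation}
We will use the identities $y_C=\mu k$ and $(1-\mu)k=s\eps_C-c$.

We call $(r,d,k)$ \emph{exceptional} if $r=d+g$, $k=r-1$ and some tail $T$ satisfies
\begin{equation}\label{EQ:exc}
d\,(p_a(T)+w_T)-r\deg_\w\cO_T\in g\bZ.
\end{equation}
For $\w=\ue$, this congruence reads $d\eta_T\in\frac12+\bZ$.

\begin{theorem}\label{THM:below}
Let $\mu<\tau$. Then $\cB(r,d,k)\ne\emptyset$ if and only if $k<r$, $kg\le r(g-1)+d$ and $(r,d,k)$ is not exceptional.
\end{theorem}

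\begin{proof}
By Theorem \ref{THM:components} we may assume $k<r$ and $c\ge0$, and we have to solve \eqref{EQ:A2}. Put $z_i=\mu k\eps_i/\eps_C>0$, so that $z_C=\mu k$ and
$$(1-\mu)z_Z=\mu\,(s\eps_Z-c\,\eps_Z/\eps_C).$$
If $c>0$, the inequalities $y_Z\ge z_Z$ imply \eqref{EQ:A2}, and they have a solution by Lemma \ref{LEM:round}.

If $c=0$, then $\mu<1$ and \eqref{EQ:A2} is equivalent to $y_Z>z_Z$. By Lemma \ref{LEM:round}(a), there is no solution exactly when $s=1$ and $z_T-\theta(\cO_T)\in\bZ$ for some tail $T$. The conditions $s=1$, $c=0$ mean $k=r-1$, $r=d+g$. In that case, since $\eps_T=p_a(T)-\theta(\cO_T)$,
$$z_T-\theta(\cO_T)=\frac{\mu\,p_a(T)-\theta(\cO_T)}{1-\mu}=\frac{d\,(p_a(T)+w_T)-r\deg_\w\cO_T}{g}.$$
This is an integer if and only if \eqref{EQ:exc} holds.
\end{proof}

At the threshold itself, condition \eqref{EQ:B} restricts the range further.

\begin{proposition}\label{PROP:wall}
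Let $\mu=\tau<1$. Assume that the connected subcurves of slope $\tau$ are the complements of pairwise disjoint tails $T_1,\dots,T_N$, of arithmetic genera $h_1,\dots,h_N$. Then $\cB(r,d,k)\ne\emptyset$ if and only if $k<r$ and
\begin{equation}\label{EQ:wall}
\sum_{j=1}^N\big(s(h_j-1+\mu)-(1-\mu)c\big)^+<\mu c.
\end{equation}
For $N=1$, this inequality reads $k<d+s(g-h_1-\mu)$.
\end{proposition}

\begin{proof}
We may assume $k<r$. We have $\theta(\cO_{T_j})=1-\mu$ and $\eps_{T_j}=h_j-1+\mu$. Put $m_j=c-s\eps_{T_j}$. Then $m_j-y_{T_j}=e_{T_j^c}-k$ is an integer. So \eqref{EQ:B} means that $c\ge0$ and $y_{T_j}\le m_j$ for all $j$.

Let $\ud$ be admissible. Then $m_j>0$, so $c>0$. If \eqref{EQ:wall} has positive summands, let $Z$ be the union of the corresponding tails. By \eqref{EQ:A2},
$$(1-\mu)\sum_{T_j\subseteq Z}m_j>\mu(s\eps_Z-c),$$
which is \eqref{EQ:wall}.

Conversely, \eqref{EQ:wall} implies $c>0$ and $m_j>0$. Put $\rho=\mu/(1-\mu)$, and consider the real vectors $z$ with $0<z_i<\rho s\eps_i$ and $z_{T_j}<m_j$. Their sums $z_C$ fill the open interval from $0$ to
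$$\rho s\eps_C-\sum_j(\rho s\eps_{T_j}-m_j)^+.$$
By \eqref{EQ:wall}, this number exceeds $\rho(s\eps_C-c)=\mu k$. So we can choose $z$ with $z_C=\mu k$. Lemma \ref{LEM:round}(b) gives $\ud$ with $y_Z\ge z_Z>0$ and $y_{T_j}<m_j+1$, hence $y_{T_j}\le m_j$. Finally, for proper $Z$ we have $y_Z\ge\mu k-z_{Z^c}>\rho(s\eps_Z-c)$. So $\ud$ is admissible.
\end{proof}

\section{Brill-Noether loci above the threshold}\label{SEC:above}

Let $A$ be a proper subcurve, and let $Z$ be a connected component of $A^c$. The kernel of $\cO_{Z^c}\to\cO_A$ is a subsheaf of $\cO_C$. Hence
\begin{equation}\label{EQ:fill}
\theta(\cO_{Z^c})\le\theta(\cO_A),\quad\text{with equality only if }A=Z^c.
\end{equation}
Let $\cY_\mu$ be the set of proper subcurves of slope at most $\mu$ with connected complement. By \eqref{EQ:fill}, it is non-empty if and only if $\mu\ge\tau$. We denote by $Y_1,\dots,Y_N$ its minimal elements with respect to inclusion. We say that $\mu$ is \emph{critical} if $N\ge1$ and all the $Y_j$ have slope exactly $\mu$. There are finitely many critical slopes, and the smallest is $\tau$.

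\subsection{Stable bundles with as many sections as their rank}

\begin{theorem}\label{THM:above}
Let $\mu>\tau$ be non-critical. There is a stable locally free sheaf of rank $r$ and degree $d$ with at least $r$ independent sections. For every $k\le r$, the locus $\cB(r,d,k)$ has a component of dimension at least $\beta(r,d,k)+k(2r-d)$.
\end{theorem}

\begin{proof}
Choose a minimal $Y\in\cY_\mu$ with $\theta(\cO_Y)<0$. Put $Z=Y^c$ and $D=Y\cap Z$, and let $C_1\subseteq Z$ be a component meeting $Y$. Set $z_1=-r\theta(\cO_Y)>0$, and $z_i=0$ for the other components of $Z$. Then $z_Z=d-r\delta_Y+r\theta(\cO_Z)$. Since $r\ge2$, Lemma \ref{LEM:round}(a) gives a bundle $E_Z$ of rank $r$ and degree $d-r\delta_Y$, with stable restrictions, such that $\theta(E_B)>z_B$ for all subcurves $B\subsetneq Z$. Glue it to $E_Y=\cO_Y(D)^{\oplus r}$. The resulting bundle $E$ has degree $d$ and contains $E^Y\simeq\cO_Y^{\oplus r}$.

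By Lemma \ref{LEM:Tei}, $E$ is stable if $\theta(E_{A\cup B})>0$ for every proper subcurve $A\cup B$, where $A\subseteq Y$ and $B\subseteq Z$ may be empty. We have
$$\theta(E_{A\cup B})=\theta(E_B)+r(\theta(\cO_A)+n),$$
where $n$ is the number of points of $D$ on $A$ but not on $B$. This is positive if $A=\emptyset$ or $\theta(\cO_A)>0$.

In the remaining case, \eqref{EQ:fill} and the minimality of $Y$ show that $Z$ is a connected component of $A^c$. In particular $D\subseteq A$. If $C_1\not\subseteq B$, then $n\ge1>-\theta(\cO_A)$, and we are done. If $C_1\subseteq B$, then \eqref{EQ:fill} gives
$$\theta(E_{A\cup B})\ge r(\theta(\cO_A)-\theta(\cO_Y))\ge0,$$
and both equalities hold only if $B=Z$ and $A=Y$. So $E$ is stable.

Near $E$, the bundles $E'$ with $h^0(E'^Y)\ge k$ form a non-empty determinantal locus contained in $\cB(r,d,k)$. Its codimension in the moduli space is at most $k(k-\chi(E^Y))$. The last claim follows, since $\chi(E^Y)-\chi(E)=r(p_a(Z)+\delta_Z-1)-d\ge2r-d$.
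\end{proof}

\begin{example}\label{EX:counter}
Let $C=C_1\cup C_2$ have one node $p$, with $g_1=3$ and $g_2=2$, and let $\w=\ue=(5/8,3/8)$. Then $\tau=4/5$. Glue $\cO_{C_1}(p)^{\oplus6}$ to a stable bundle of rank $6$ and degree $-1$ on $C_2$. We get a bundle $E$ with $r=6$ and $d=5$. It is stable, since $\theta(E_1)=47/8$ and $\theta(E_2)=1/8$. It has $k=6$ sections, although $kg=30>29=r(g-1)+d$.

This contradicts \cite[Theorem 3.1(a)]{BF23}. The proof given there does not cover the following possibility: a generator of $\cO_{C_1}\subset E$ has no zeros as a section of $\cO_{C_1}$, but it vanishes at $p$ as a section of $E$.
\end{example}

\subsection{Polarizations near the canonical one}
We call $\w$ \emph{almost canonical} if every connected proper subcurve of slope at most $1$ is a tail of arithmetic genus at least $g/2$. This is an open condition. It holds for $\ue$, since $\mu_\ue(\cO_Y)=\delta_Y/(2\eta_Y)$. For such $\w$, the $Y_j$ are tails, and they are the minimal proper subcurves of slope at most $\mu$.

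We call $(C,\w)$ \emph{symmetric} if some tail has slope $1$. Its complement then has slope $1$ too. If $\w$ is almost canonical, both have genus $g/2$, and we call them the \emph{halves} of $C$.

\begin{lemma}\label{LEM:center}
Let $\w$ be almost canonical. Some component $C_0$ lies in every subcurve of slope less than $1$. If $(C,\w)$ is not symmetric, it can be chosen to lie in every subcurve of slope at most $1$. A semistable sheaf of rank $r$ on each component and of slope $\mu\le1$ has $h^0\le r$, unless $(C,\w)$ is symmetric and $\mu=1$. In that case it has $h^0\le 2r$.
\end{lemma}

\begin{proof}
It is enough to consider connected subcurves. Two tails of genus at least $g/2$ share a component unless they are complementary. Tails are subtrees of any spanning tree of the dual graph, and pairwise intersecting subtrees have a common vertex. This gives $C_0$. In the symmetric case, a tail of genus at least $g/2$ is a half or shares a component with both halves. So it contains one of the two components through the node joining the halves.

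Now apply Lemma \ref{LEM:sections}(a),(b) to each stable factor. Its sections are determined by their values at a general point of $C_0$ or, in the last case, at general points of those two components.
\end{proof}

\begin{theorem}\label{THM:main}
Let $\w$ be almost canonical, and let $r\ge2$, $k\ge1$, $0<d\le r$.
\begin{enumerate}[(a)]
\item If $\mu<\tau$, then $\cB(r,d,k)\ne\emptyset$ if and only if $k<r$, $kg\le r(g-1)+d$ and $(r,d,k)$ is not exceptional.
\item If $\mu>\tau$ is not critical, then $\cB(r,d,k)\ne\emptyset$ if and only if $k\le r$.
\item Let $\mu<1$ be critical, with $\mu=\tau$ or $N=1$. Then $\cB(r,d,k)\ne\emptyset$ if and only if $k<r$ and \eqref{EQ:wall} holds with $h_j=p_a(Y_j^c)$.
\item If $\mu=\tau=1$, then $\cB(r,d,k)\ne\emptyset$ if and only if $kg\le r(g-1)$.
\end{enumerate}
These cases are exhaustive if the tails of slope at most $1$ have pairwise distinct slopes, or if $C$ has at most one separating node.
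\end{theorem}

The first of the last two conditions holds for all $\w$ outside finitely many hyperplanes. For the proof we need to contract tails.

\begin{lemma}\label{LEM:contract}
Let $T_1,\dots,T_m$ be pairwise disjoint tails, all of whose subcurves have slope greater than $\mu$. Let $C'$ be the complement of their union, and let $\pi\colon C\to C'$ contract each $T_j$ to its node $p_j$. For $M$ of depth one on $C'$, put $\theta'(M)=\theta(\pi^*M)$. Assume that $\theta'(\cO_A)\ge0$ for all subcurves $A\subsetneq C'$.

Then $\theta'=\deg_{\w'}-\mu\rk_{\w'}$ for a polarization $\w'$ on $C'$ with threshold at least $\mu$. If $E'$ is a $\w'$-stable bundle of slope $\mu$, then $\pi^*E'$ is stable and $H^0(\pi^*E')=H^0(E')$.
\end{lemma}

\begin{proof}
The $p_j$ are smooth points of $C'$. So $\pi^*$ is exact on sequences of depth one sheaves, and $\theta'-\chi$ is linear in the multirank. Also $\theta'(\cO_{C'})=-\mu$. If $C'$ is smooth, we take $\w'=(1)$, with infinite threshold. Otherwise the coefficients $\theta'(\cO_{C_i})+g_i-1$ of $\theta'-\chi$ are positive, with sum $p_a(C')-1-\mu$. Normalizing them gives $\w'$.

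Let $G\subseteq\pi^*E'$ be saturated. Let $\overline G\subseteq E'$ be the saturated subsheaf which agrees with $G$ at the generic points of $C'$, and put $H=\pi^*\overline G$. The sheaf $G/(G\cap H)\subseteq\pi^*(E'/\overline G)$ is supported on the tails. So it lies in a sum of sheaves $\cO_{T_j}(-p_j)\subseteq\cO_C$, and it has $\theta<0$ unless it is zero. The sheaf $H/(G\cap H)$ is a depth one quotient of a sum of sheaves $\cO_{T_j}$. By Lemma \ref{LEM:Tei}, it has $\theta>0$ unless it is zero.

Hence $\theta(G)\le\theta'(\overline G)\le0$, with equality throughout only if $G$ is $0$ or $\pi^*E'$. The last claim follows from $\pi_*\cO_C=\cO_{C'}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:main}]
Part (a) is Theorem \ref{THM:below}. Part (b) follows from Theorem \ref{THM:above} and Lemma \ref{LEM:center}.

(c) The tails $Y_j^c$ omit $C_0$ and are not nested, so they are pairwise disjoint. Thus the case $\mu=\tau$ is Proposition \ref{PROP:wall}. Let $N=1$, and put $Y=Y_1$, $T=Y^c$ and $\{p\}=Y\cap T$. We must show that non-emptiness is equivalent to
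\begin{equation}\label{EQ:one}
k<r\qquad\text{and}\qquad k<d+s(p_a(Y)-\mu).
\end{equation}
Assume \eqref{EQ:one}, and contract the maximal tails strictly contained in $T$. On $C'$, the only connected proper subcurve with $\theta'\le0$ is $Y$, and $\theta'(\cO_Y)=0$. Proposition \ref{PROP:wall} and Theorem \ref{THM:components} give a stable bundle on $C'$ with $k$ sections. Its pull-back lies in $\cB(r,d,k)$ by Lemma \ref{LEM:contract}.

Conversely, let $E\in\cB(r,d,k)$, and let $V\subseteq H^0(E)$ have dimension $k$. The support of a non-zero section has a connected component of slope less than $\mu$. This component strictly contains $Y$, so it contains a neighborhood of $Y$. By Lemma \ref{LEM:sections}(c), $V\otimes\cO_C\to E$ is split injective at each point of $Y$. We get $0\to V\otimes\cO_Y\to E_Y\to F'\to0$, with $F'$ of rank $s$ on $Y$. By minimality, $\cO_Y$ is stable of slope $\mu$, so $\Hom(E_Y,\cO_Y)=0$. Hence $s\ge1$ and, since $\theta(\cO_Y)=0$,
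$$k\le\chi(F'\otimes\omega_Y)=\theta(E_Y)+s(p_a(Y)-1).$$
The kernel of $V\otimes\cO_T\to E_T$ vanishes near $p$. So it embeds in $V\otimes\cO_C$ and has $\theta\le0$. The cokernel is a non-zero proper quotient of $E$, so it has $\theta>0$. Thus $\theta(E_T)>k(1-\mu)$. By \eqref{EQ:norm}, $\theta(E_Y)+\theta(E_T)\le r$. Therefore $\theta(E_Y)<r-k(1-\mu)=d+s(1-\mu)$, which proves \eqref{EQ:one}.

(d) The connected subcurves of slope $1$ are the two halves $T$ and $T^c$. We may assume $k<r$. Adding \eqref{EQ:B} for $T$ and $T^c$ gives $2k\le r+s(g-2)$, which is equivalent to $kg\le r(g-1)$. Conversely, assume this inequality, and take all $d_i\ge0$ with $d_T=\lfloor r/2\rfloor$. Then \eqref{EQ:B} holds and all $y_Z$ are positive. The second inequality of \eqref{EQ:A2} holds because $c=s\eps_C$. So $\ud$ is admissible.

Finally, if the slopes are pairwise distinct, then $(C,\w)$ is not symmetric, and every critical $\mu\le1$ has $\mu<1$ and $N=1$. If there is at most one separating node, the only possible critical slope in $(0,1]$ is $\tau$, since $\theta_1(\cO_T)+\theta_1(\cO_{T^c})=0$ for a tail $T$.
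\end{proof}

Let $\widetilde\cB(r,d,k)$ be the locus of classes of semistable sheaves $E$ with $h^0(\operatorname{gr}E)\ge k$.

\begin{corollary}\label{COR:ss}
Let $\w$ be almost canonical, and let $r\ge2$, $0<d\le r$. Then $\widetilde\cB(r,d,k)\ne\emptyset$ if and only if
$$k\le\begin{cases}r-(r-d)/g&\text{if }\mu<\tau,\\ 2r&\text{if $\mu=1$ and $(C,\w)$ is symmetric,}\\ r&\text{otherwise.}\end{cases}$$
\end{corollary}

\begin{proof}
If $\mu<\min\{1,\tau\}$, Lemma \ref{LEM:sections} shows that a polystable sheaf with $k$ sections is a BGN extension. So $k\le e(F)$, which is the first bound. In the other cases, necessity is Lemma \ref{LEM:center}.

If $\mu=1<\tau$, the bound is attained by $\cO_C(x)^{\oplus r}$, with $x$ a smooth point. In the second case it is attained by $(\cO_T\oplus\cO_{T^c})^{\oplus r}$, with $T$ a half. In the remaining cases take a general $\w'$ close to $\w$, with threshold less than $\mu$ if $\tau\le\mu$. For $\w'$, the slope is not critical and the triple is not exceptional. Theorem \ref{THM:below} or \ref{THM:above} gives a $\w'$-stable sheaf with $k$ sections. It is $\w$-semistable if $\w'$ is close enough to $\w$, because its subsheaves have finitely many multiranks and integral Euler characteristic.
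\end{proof}

\begin{remark}
The bound $k\le r$ needs some hypothesis on $\w$. Take a chain of three curves of genus $2$, with nodes $p\in C_1$ and $q\in C_3$, and let $\w=(21,58,21)/100$. Then $\tau=5/21$. Glue $\cO_{C_1}(p)^{\oplus r}$ and $\cO_{C_3}(q)^{\oplus r}$ to a stable bundle of degree $d-2r$ on $C_2$. For $\tau<\mu\le1$ the result is stable by Lemma \ref{LEM:Tei}, and it has $2r$ independent sections.
\end{remark}

\section{Components of the expected dimension}\label{SEC:expected}

Components of the expected dimension still exist above the threshold, in a smaller range. For $\w$ almost canonical, let $K$ be the union of the components which lie in every subcurve of slope at most $\mu$.

\begin{theorem}\label{THM:core}
Let $\w$ be almost canonical and let $0<d\le r$, with $d<r$ if $(C,\w)$ is symmetric. Assume that $1\le k<r$ and
$$k\le d+s(p_a(K)-1),$$
with strict inequality if $s=1$ and $K$ has a separating node. Then $\cB(r,d,k)$ has an irreducible component of dimension $\beta(r,d,k)$.
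\end{theorem}

\begin{proof}
By Lemma \ref{LEM:center}, $K$ contains $C_0$ and is the complement of the pairwise disjoint tails $Y_j^c$. Contract them as in Lemma \ref{LEM:contract}. By the definition of $K$, the threshold of $(K,\w')$ is greater than $\mu$. Theorems \ref{THM:components} and \ref{THM:below}, or Theorem \ref{THM:smoothcase} if $K$ is smooth, give a stable bundle $E'$ on $K$ with $h^0(E')\ge k$. Its sections generate a trivial subbundle, by Lemma \ref{LEM:sections} or \cite[Proposition 3.1]{BGN97}. So Lemma \ref{LEM:Petri} applies to $\pi^*E'$.
\end{proof}

The last result does not require $d\le r$. It refines the gluing method of \cite{BF23} by allowing trivial restrictions.

\begin{proposition}\label{PROP:conj}
Let $s\ge2$, $k\ge1$ and $0<d\le s(g-1)$. Assume that
$$k\le\max\{1,\lfloor d\eta_i\rfloor\}+s(g_i-1)\quad\text{for all }i.$$
For $\w$ in a neighborhood of $\ue$, the locus $\cB(s+k,d,k)$ has an irreducible component of dimension $\beta(s+k,d,k)$.
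\end{proposition}

\begin{proof}
Put $r=s+k$. Number the components in depth-first order along a rooted spanning tree of the dual graph, so that each vertex and its descendants form an interval. Define $\ud$ by
$$d_1+\dots+d_j=\lfloor d(\eta_1+\dots+\eta_j)\rfloor.$$
Then $d_i\ge\lfloor d\eta_i\rfloor\geq 0$, and $|d_A-d\eta_A|<1$ for every interval $A$. So $d_i-d\eta_i=\sum_{p\in C_i}t_{p,i}$ for real numbers $t_{p,i}=-t_{p,j}$ of absolute value less than $1$, equal to zero off the tree.

If $d_i=0$, let $E_i$ be trivial of rank $r$. If $d_i>0$, let $E_i$ be given by Theorem \ref{THM:smoothcase}. Glue the $E_i$ so that trivial subbundles of rank $k$ glue to $V\otimes\cO_C\subset E$. For $\ue$ and any proper subcurve $Z$, we have $\theta(E_Z)=d_Z-d\eta_Z+r\delta_Z/2>0$. By Lemma \ref{LEM:Tei}, $E$ is stable for $\w$ near $\ue$. Hence so is the general member of $\cP(\ud)$.

By Lemma \ref{LEM:Petri}, it remains to show that $h^0(F)=0$ for a general $F$ of rank $s$ and multidegree $\ud$. Consider the system
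$$n_{p,i}\ge0,\qquad n_{p,i}+n_{p,j}=s,\qquad d_i-\sum_{p\in C_i}n_{p,i}\le s(g_i-1).$$
Since $s\geq2$ and $d\le s(g-1)$, it has the real solution $n_{p,i}=s/2+t_{p,i}$. The incidence matrix of a directed graph is totally unimodular, so there is also an integral solution. On $C_i$ choose a bundle $F_i'$ of rank $s$ and degree $d_i-\sum_pn_{p,i}$ without sections, for instance a sum of general line bundles of degree at most $g_i-1$. By Lemma \ref{LEM:smooth}, $\bigoplus_iF_i'$ deforms to bundles of multidegree $\ud$, and we conclude by semicontinuity.
\end{proof}

The hypotheses of Theorem 4.5 and of Conjecture 4.6 of \cite{BF23} imply $s\ge2$, $0<d\le s\gamma\le s(g-1)$ and $k\le1+s(g_i-1)$ for all $i$. So both statements follow from Proposition \ref{PROP:conj}.

We have not classified the components for $\mu>\tau$. For polarizations which are not almost canonical, we have not decided non-emptiness above $\tau$ when $k>r$ or when $\mu$ is critical. For almost canonical ones, one case of the non-emptiness problem with $d\le r$ is left.

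\begin{question}
Let $\w$ be almost canonical, and let $\mu\in(\tau,1]$ be critical with $N\ge2$. For which $k\le r$ is $\cB(r,d,k)$ non-empty?
\end{question}

\end{document}
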